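# Capacitive flows on a stationary random net

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the maximal flow $\Phi(nA)$ from the dilate of a set $A$ to infinity in $\mathbb Z^d$, $d\ge2$, when the capacities form an arbitrary stationary ergodic field with values in $[0,\infty]$. We prove a dichotomy: either $\Phi(nA)/n^{d-1}$ is almost surely unbounded, or it converges almost surely, for all convex bodies $A$, to the integral of a deterministic seminorm over the boundary of $A$. A first moment is enough for convergence, and no weaker moment is. We also identify the limit for nonconvex sets, and count disjoint open paths in any ergodic percolation.

## 1. Introduction

Give each edge of $\mathbb Z^d$ a random capacity, and ask how much fluid a large convex set can send to infinity. By the max-flow min-cut theorem, this is the price of the cheapest surface enclosing the set. For independent capacities with an exponential moment, the price is asymptotically a deterministic surface energy. This was proved by Garet [8] in the plane, and by Dembin [6] in higher dimensions, where Garet had conjectured it.

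We ask here what this law of large numbers really requires. We keep only stationarity and ergodicity. The capacities may vanish or be infinite, their correlations may decay arbitrarily slowly, and the edges of positive capacity may form many infinite clusters. It turns out that there is only one obstruction, the obvious one: as soon as the rescaled flow stays bounded, it converges, and its limit is a surface energy.

## 2. Notation and results

### Flows

Let $d\ge 2$ and let $\mathcal E$ be the set of nearest-neighbor edges of $\mathbb Z^d$. The capacities $t_e$ are the coordinates on $\Omega=[0,\infty]^{\mathcal E}$. Their law $\mathbb P$ is invariant and ergodic under the translations $\theta_z$, $z\in\mathbb Z^d$. For a random variable $g$ we write $g(z)=g\circ\theta_z$, and we put $t_i=t_{\{0,e_i\}}$.

We use the sup norm $|\cdot|$, and $x_+,x_-$ are positive and negative parts. A subset of $\mathbb R^d$ used as a set of vertices stands for its trace on $\mathbb Z^d$. Let $\Lambda_n=[-n,n]^d$.

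For a finite set $E\subset\mathbb Z^d$ with edge boundary $\partial E$, let $c(E)=\sum_{e\in\partial E}t_e$. For bounded $S$, let
$$\Phi(S)=\inf\{c(E):\ S\subset E,\ E\text{ finite}\}.$$
This is the quantity $\operatorname{Mincut}(S,\infty)$ of [8].

A *capacitive flow* is an antisymmetric function $j$ on oriented edges with $|j(x,y)|\le t_{\{x,y\}}$. Its divergence is $\operatorname{Div}j(x)=\sum_yj(x,y)$. When $\Phi(S)$ is finite, it is the maximum of $\sum_S\operatorname{Div}j$ over capacitive flows with no divergence outside $S$ (see Lemma 3.1).

### Links with first passage percolation

In the plane, cutsets are dual circuits, and the proof in [8] rests on large deviations for passage times. The proof in [6] uses large deviations for flows in cylinders, and Zhang's bound [13] on the size of a minimal cutset. Both depend on independence. For independent capacities, Rossignol and Théret [10] obtained the limit of the flow through flat cylinders without any moment assumption.

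In stationary media, Boivin proved the shape theorem for passage times in the Lorentz space $L^{d,1}$ [3], and ergodic theorems for minimal surfaces under moment conditions [4]. The closest homogenization theorem we know is that of Ruf and Zeppieri [11]. It concerns functionals of linear growth on bounded domains, with weights that are integrable and bounded away from zero.

In our setting the cost of a cutset controls neither its size nor its distance from the source. Moreover, there may be no integrable subadditive process at hand.

### Main results

For a seminorm $N$ on $\mathbb R^d$, let $\mathcal W_N=\{x:\ x\cdot p\le N(p)\text{ for all }p\}$. For a set $A$ of finite perimeter, with outer normal $n_A$, let
$$\mathcal I_N(A)=\int_{\partial^*A}N(n_A)\,d\mathcal H^{d-1}=\sup\Big\{\int_A\operatorname{div}f\,dx:\ f\in C^1_c(\mathbb R^d,\mathcal W_N)\Big\}.$$

**Theorem 2.1.** *For every stationary ergodic field of capacities in $[0,\infty]$, exactly one of the following holds.*

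*(a) Almost surely, $\limsup_n\Phi(nA)/n^{d-1}=\infty$ for every bounded set $A$ with nonempty interior.*

*(b) There is a deterministic seminorm $\nu$ such that, almost surely, for every bounded convex set $A$ with nonempty interior,*
$$\lim_{n\to\infty}\frac{\Phi(nA)}{n^{d-1}}=\mathcal I_\nu(A).$$

**Theorem 2.2.** *If $\mathbb E\,\Phi(\{0\})<\infty$, then (b) holds, with convergence in $L^1$ as well. This condition is necessary for convergence in $L^1$. It holds when the $t_i$ are integrable, and in that case*
$$\nu(p)=\max_j\ \sum_{i=1}^dp_i\,\mathbb E\,j(0,e_i)=\inf_{w\in L^\infty(\Omega)}\ \mathbb E\sum_{i=1}^dt_i\,|p_i+w(e_i)-w(0)|,$$
*where $j$ ranges over stationary capacitive flows with zero divergence.*

Taking for $A$ a very flat cylinder shows that $\mathcal I_\nu$ determines $\nu$. So $\nu$ is the time constant under the assumptions of [8], and the flow constant under those of [6].

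For a compact set $K$, define
$$\operatorname{Cap}_N(K)=\inf\Big\{\int N(\nabla u)\,dx:\ u\in C_c^\infty(\mathbb R^d),\ u\ge\mathbf 1_K\Big\}.$$
This is the least energy of a surface enclosing $K$. A *cluster* is a connected component of the graph of edges with positive capacity. For nonconvex sets, different clusters may prefer different enclosing surfaces.

**Theorem 2.3.** *In case (b), there is a random seminorm $N$ with $\mathbb EN=\nu$ such that, almost surely, for every bounded open set $O$ with Lipschitz boundary and every $A$ with $O\subset A\subset\overline O$,*
$$\lim_{n\to\infty}\frac{\Phi(nA)}{n^{d-1}}=\mathbb E\operatorname{Cap}_N(\overline O).$$
*If there is almost surely at most one infinite cluster, this limit is $\operatorname{Cap}_\nu(\overline O)$.*

The following examples show that these statements are sharp.

**Proposition 2.4.**

*(i) Let $\varphi\ge0$ be measurable, with $\varphi(x)/x\to0$ at infinity. There is a stationary ergodic field with $1\le t_e<\infty$ and $\mathbb E\varphi(t_e)<\infty$ such that, almost surely,*
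$$\liminf_n\Phi(\Lambda_n)/n^{d-1}=d2^d,\qquad\limsup_n\Phi(\Lambda_n)/n^{d-1}=\infty.$$

*(ii) Case (b) can occur with $\mathbb E\,\Phi(\{0\})=\infty$.*

*(iii) For $d=3$ and capacities in $\{0,1\}$, the limit in Theorem 2.3 can differ from $\operatorname{Cap}_\nu(\overline O)$.*

**Corollary 2.5.** *In any stationary ergodic bond percolation on $\mathbb Z^d$, let $\operatorname{dis}(S)$ be the maximal number of edge-disjoint open paths from $S$ to infinity. There is a seminorm $\nu$ such that $\operatorname{dis}(nA)/n^{d-1}\to\mathcal I_\nu(A)$, almost surely and in $L^1$, for every bounded convex set $A$ with nonempty interior.*

Section 3 introduces the main object of the proof: flows made of finite paths whose displacement is integrable, although their length may not be. Sections 4 and 5 prove the upper and lower bounds. Section 6 concludes the proofs, and Section 7 lists some open questions.

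Several ingredients are borrowed. The radius $r$ below comes from the Calderón–Zygmund decomposition. Lemma 3.5 uses the environment seen from a walker and Garsia's proof [9] of the maximal ergodic theorem. Weak limits of maximal flows were used by Cerf and Théret [5], and slowly modulated stationary test fields are standard in two-scale homogenization [14].

## 3. Preliminary results

**Notation.** A *box* is a product of bounded intervals of positive length. Constants $C$ do not depend on $n$. We use the ergodic theorem [12] in the following form: if $g\in L^1$, then almost surely, for every box $Q$,
$$n^{-d}\sum_{z\in nQ}g(z)\to\operatorname{vol}(Q)\,\mathbb Eg .$$

### 3.1. Reductions

**Lemma 3.1.** *If $\Phi(S)<\infty$, there is a measure of mass $\Phi(S)$ on infinite self-avoiding paths starting in $S$ such that, for each $e$, the paths using $e$ have mass at most $t_e$.*

*Proof.* The Ford–Fulkerson theorem [7] gives a flow of value at least $\Phi(S)$ from $S$ to the complement of $\Lambda_R$, for $R$ large. Decompose it into self-avoiding paths stopped on leaving $\Lambda_R$. Scale their total mass down to $\Phi(S)$, and prolong them by straight half-lines. The space of infinite self-avoiding paths from $S$ is compact, and using a given edge is an open condition. So any weak limit as $R\to\infty$ will do. ∎

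**Lemma 3.2.** *The capacities $\tilde t_{\{x,y\}}=\min\big(t_{\{x,y\}},\max(\Phi(\{x\}),\Phi(\{y\}))\big)$ define the same function $\Phi$.*

*Proof.* Let $E\supset S$ be finite. For each edge $\{x,y\}\in\partial E$ with $y\notin E$ and $\tilde t_{\{x,y\}}<t_{\{x,y\}}$, add to $E$ a finite set containing $y$, of $t$-cost at most $\Phi(\{y\})+\varepsilon\le\tilde t_{\{x,y\}}+\varepsilon$. These edges are no longer boundary edges. The new set therefore has $t$-cost at most the $\tilde t$-cost of $E$ plus $\varepsilon\,\#\partial E$. The other inequality is clear. ∎

**Lemma 3.3.** *If (a) fails, then*
$$\sup_{n\ge1}\Phi(\Lambda_n)/n^{d-1}<\infty\quad\text{a.s.}\tag{H}$$

*Proof.* By countability, there are a cube $A_0=x+[-2\rho,2\rho]^d$ and constants $C,n_0$ such that the event $\{\Phi(nA_0)\le Cn^{d-1}\text{ for all }n\ge n_0\}$ has positive probability. Almost surely, for all large $n$, this event contains $\theta_z\omega$ for some $z\in n(-x+[-\rho,\rho]^d)$. Then $z+nA_0\supset\Lambda_{\rho n}$, so $\Phi(\Lambda_{\rho n})\le Cn^{d-1}$. ∎

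**Until the end of Section 5, we assume (H) and that all capacities are finite.** By Lemma 3.2, the second assumption costs nothing.

Choose $\kappa_0$ so that $\sup_{n\ge1}\Phi(\Lambda_n)/n^{d-1}\le\kappa_0$ with positive probability, and call $z$ *good* if this holds for $\theta_z\omega$. Set
$$r(z)=1+\tfrac1{10}\operatorname{dist}(z,\text{good vertices}),\qquad\Delta_z=\{y\in\mathbb Z^d:\ |y-z|\le r(z)\}.$$
The field $r$ is stationary and $\frac1{10}$-Lipschitz. The ball $\Delta_z$ lies within distance $11r(z)$ of a good vertex. Also, by the ergodic theorem, every dilated box eventually contains a good vertex. Hence, with $\kappa=11^{d-1}\kappa_0$, almost surely
$$\Phi(\Delta_z)\le\kappa\,r(z)^{d-1}\ \text{ for all }z,\qquad\max_{nQ}r=o(n)\ \text{ for every box }Q.\tag{1}$$
We will also use the implication
$$|z-x|\le r(x)/2\quad\Longrightarrow\quad x\in\Delta_z\ \text{ and }\ r(x)/2\le r(z)\le2r(x).\tag{2}$$

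### 3.2. Averages over cheap sets

Let $\mathcal T$ be the $\sigma$-field of events $B$ such that, almost surely, $z\mapsto\mathbf 1_B(z)$ is constant on each cluster. Write $\bar g=\mathbb E[g\mid\mathcal T]$.

**Lemma 3.4.** *Let $g\in L^1$ and let $Q$ be a box. Let $f(x,\omega)$ be bounded, $\mathcal T$-measurable in $\omega$, and Lipschitz in $x$ uniformly in $\omega$. Almost surely,*
$$n^{-d}\sum_{z\in nQ}f(z/n,\theta_z\omega)\,g(z)\to\int_Q\mathbb E[f(x,\cdot)g]\,dx,$$
*and, for every sequence of finite sets with $c(E_n)=O(n^{d-1})$,*
$$n^{-d}\sum_{z\in E_n\cap nQ}f(z/n,\theta_z\omega)\,\big(g(z)-\bar g(z)\big)\to0 .$$

*Proof.* Divide $Q$ into small boxes, freeze $x$ in each, and absorb $f(x,\cdot)$ into $g$. This reduces both claims to $f=1$, where the first is the ergodic theorem.

Let $\mathcal D\subset L^1$ be the space of variables $\sum_i(h_i(0)-h_i(-e_i))$, where $|h_i|\le C\min(t_i,1)$ for some constant $C$. If $v\in L^\infty$ annihilates $\mathcal D$, then $v(e_i)=v(0)$ almost surely on $\{t_i>0\}$. Thus $v$ is $\mathcal T$-measurable, and it annihilates $g-\bar g$. By the Hahn–Banach theorem, $g-\bar g$ lies in the closure of $\mathcal D$.

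The sum of an element of $\mathcal D$ over $E_n\cap nQ$ is a sum over the boundary of that set. It is therefore $O(c(E_n)+n^{d-1})=o(n^d)$. A remainder of norm $\varepsilon$ in $L^1$ contributes at most $\varepsilon\operatorname{vol}(Q)$ in the limit, whatever the sets $E_n$. ∎

### 3.3. Routings and circulations

A *segment* is an oriented finite self-avoiding path $\gamma$ with at least one edge. It goes from $\gamma^-$ to $\gamma^+$. A *routing* is a nonnegative function $\mu$ on segments, also viewed as a measure, such that

* **(R1)** $\sum_{\gamma\ni e}\mu(\gamma)\le t_e$ for every edge $e$;
* **(R2)** $\mu(\gamma)=0$ unless $|\gamma^+-\gamma^-|\le4\max(r(\gamma^-),r(\gamma^+))$.

A segment of positive mass lies in a single cluster. Since $r$ is $\frac1{10}$-Lipschitz, it satisfies
$$|\gamma^+-\gamma^-|\le7\min(r(\gamma^-),r(\gamma^+)).\tag{3}$$
By (1), this is uniformly $o(n)$ when one end is in $nQ$. No bound is imposed on the length or the diameter of the segment.

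For a real function $\xi$ on segments, dominated by a finite sum of routings, put $\operatorname{Div}\xi(z)=\sum_{\gamma^-=z}\xi(\gamma)-\sum_{\gamma^+=z}\xi(\gamma)$. For finitely supported $U$,
$$\sum_zU(z)\operatorname{Div}\xi(z)=\sum_\gamma\xi(\gamma)\,\big(U(\gamma^-)-U(\gamma^+)\big).\tag{4}$$

A *circulation* is a random routing $\mu$ with $\mu(\gamma+z,\omega)=\mu(\gamma,\theta_z\omega)$, $\operatorname{Div}\mu=0$ and $\mathbb E\lambda<\infty$. Here and below,
$$\lambda=\sum_{\gamma^-=0}\mu(\gamma)|\gamma^+|,\qquad b=\sum_{\gamma^-=0}\mu(\gamma)\gamma^+,\qquad\sigma=\bar b .$$
We call $\sigma$ the *drift* of $\mu$. For any nonnegative translation-covariant $F$, stationarity gives the mass transport identity
$$\mathbb E\sum_{\gamma^-=0}F(\gamma)=\mathbb E\sum_{\gamma^+=0}F(\gamma).\tag{5}$$
Hence reversing all segments gives a circulation of drift $-\sigma$. Circulations can also be glued. If $(B_m)$ is a finite $\mathcal T$-measurable partition and $\mu_m$ has drift $\sigma_m$, then $\sum_m\mathbf 1_{B_m}(\gamma^-)\mu_m(\gamma)$ is a circulation of drift $\sum_m\mathbf 1_{B_m}\sigma_m$.

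The next lemma extracts from a circulation a flow that goes to infinity and has no sinks. A *profile* is a smooth, odd, nondecreasing function $\psi:\mathbb R\to[-1,1]$ with compactly supported derivative.

**Lemma 3.5.** *Let $\mu$ be a circulation and $\psi$ a profile. There are an integrable $G\ge0$ with $\bar G\ge\sigma\cdot e_1$, and random functions $H_n$ with $0\le H_n(y)\le\psi(y_1/n)_+$, such that $\xi_n(\gamma)=H_n(\gamma^+)\mu(\gamma)$ satisfies $\operatorname{Div}\xi_n\ge0$ everywhere, and*
$$\operatorname{Div}\xi_n(z)\ge n^{-1}\psi'(z_1/n)G(z)-Cn^{-2}r(z)\lambda(z)\qquad\text{if }z_1\ge0 .$$

*Proof.* Let $\pi(z)$ be the mass of the segments starting at $z$, which is also the mass of those ending there. Let $(Y_k)$ be the Markov chain which, from $z$, chooses such a segment $\gamma$ with probability $\mu(\gamma)/\pi(z)$ and jumps to $\gamma^+$. It stays put if $\pi(z)=0$. Write $\mathbf E_z$ for its expectation, and put
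$$X_k=Y_k\cdot e_1,\qquad M=\inf_{k\ge1}X_k,\qquad G=\pi(0)\,\mathbf E_0M_+,\qquad H_n(y)=\mathbf E_y\,\psi\big(\min(M,y_1)/n\big)_+ .$$
Note that $G\le\lambda$. The Markov property gives
$$\operatorname{Div}\xi_n(z)=\pi(z)\,\mathbf E_z\big[\psi(M/n)_+-\psi(\min(M,z_1)/n)_+\big]\ge0 .$$
Since $(M-z_1)_+\le|Y_1-z|\le7r(z)$, Taylor's formula gives the stated bound.

It remains to bound $\bar G$. Fix $B\in\mathcal T$. Let $\mathbb Q$ be the finite measure under which $\omega$ has density $\mathbf 1_B\pi(0)$ with respect to $\mathbb P$, and the chain starts at $0$. By (5) and $\operatorname{Div}\mu=0$, it is preserved by the shift
$$T(\omega,(Y_k))=(\theta_{Y_1}\omega,(Y_{k+1}-Y_1)).$$
The variables $M_m=\min_{1\le k\le m}X_k$ are $\mathbb Q$-integrable, decrease with $m$, and satisfy $M_{m+1}=X_1-(M_m)_-\circ T$. Hence
$$\int(M_{m+1})_+\,d\mathbb Q=\int X_1\,d\mathbb Q+\int\big((M_{m+1})_--(M_m)_-\big)\,d\mathbb Q\ge\mathbb E[\mathbf 1_B\,b\cdot e_1].$$
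As $m\to\infty$, the left side tends to $\mathbb E[\mathbf 1_BG]$. ∎

Take a profile with $\psi(1)=1$. For finite $E\supset\Lambda_n$, (4) and (R1) give
$$\sum_{\Lambda_n}\operatorname{Div}\xi_n\le\sum_E\operatorname{Div}\xi_n\le c(E).$$
By (1) and the ergodic theorem, $2^{d-1}\mathbb EG\le\limsup\Phi(\Lambda_n)/n^{d-1}\le\kappa_0$. The same argument applies to every axis. So every circulation satisfies $\mathbb E\,\sigma\cdot e_i\le\kappa_0$.

Choose circulations $\mu^1,\mu^2,\dots$ whose drifts $\sigma^l$ are dense, for the $L^1$ norm, in the set of all drifts. Define
$$N_k(p)=\max_{l\le k}|\sigma^l\cdot p|,\qquad N(p)=\sup_kN_k(p),\qquad\nu(p)=\mathbb EN(p).$$
For given $k$ and $p$, reversal and gluing produce a circulation with $\sigma\cdot p=N_k(p)$. Thus $\mathbb EN(e_i)\le\kappa_0$, so $N$ is almost surely a finite seminorm and $\nu$ is a seminorm. By density,
$$\mathbb E[\mathbf 1_B\,b\cdot p]\le\mathbb E[\mathbf 1_BN(p)]\quad\text{for every circulation and every }B\in\mathcal T.\tag{6}$$
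In particular, $\nu(p)$ is the supremum of $\mathbb E\,b\cdot p$ over all circulations.

### 3.4. Properties of $\operatorname{Cap}$

In this subsection, $N$ is any seminorm. We use standard facts on functions of bounded variation [2]. The dual formula defines $\mathcal I_N(u)$ for $u\in L^1$. This functional is lower semicontinuous, and equals $\int N(\nabla u)$ when $u$ is Lipschitz.

Multiplying a competitor by $1+\varepsilon$ and mollifying it shows two things. Compactly supported Lipschitz competitors give the same value of $\operatorname{Cap}_N$. Also, $\operatorname{Cap}_N(K_m)\downarrow\operatorname{Cap}_N(K)$ when compact sets $K_m$ decrease to $K$.

**Lemma 3.6.** *Let $O$ be a bounded open set with Lipschitz boundary. If compact sets $K_m$ increase to $O$, then $\operatorname{Cap}_N(K_m)\uparrow\operatorname{Cap}_N(\overline O)$. If $O$ is convex, then $\operatorname{Cap}_N(\overline O)=\mathcal I_N(O)$.*

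*Proof.* Let $v_m=(1-m\operatorname{dist}_2(\cdot,O))_+$, where $\operatorname{dist}_2$ is the Euclidean distance. The outer Minkowski content of a Lipschitz set is its perimeter [1], so $\int\|\nabla v_m\|_2\to\mathcal H^{d-1}(\partial O)$. Reshetnyak's continuity theorem [2, Theorem 2.39] then gives $\mathcal I_N(v_m)\to\mathcal I_N(O)$.

Let $u_m$ be a competitor for $K_m$, optimal up to $1/m$. Then $\min(u_m,v_m)\to\mathbf 1_O$ in $L^1$. By lower semicontinuity,
$$\operatorname{Cap}_N(\overline O)\le\mathcal I_N(\max(u_m,v_m))=\mathcal I_N(u_m)+\mathcal I_N(v_m)-\mathcal I_N(\min(u_m,v_m))\le\operatorname{Cap}_N(K_m)+o(1).$$

Now let $O$ be convex. The functions $v_m$ give $\operatorname{Cap}_N(\overline O)\le\mathcal I_N(O)$. Let $F\supset O$ be bounded, with finite perimeter. Intersecting $F$ with a half-space in generic position does not increase $\mathcal I_N$. Indeed, the removed boundary and the new flat face have the same integral of the normal vector, and $N$ is sublinear. Apply this to a sequence of half-spaces whose intersection is $\overline O$. Lower semicontinuity gives $\mathcal I_N(O)\le\mathcal I_N(F)$. The coarea formula concludes the proof. ∎

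For the random seminorm of Section 3.3, put $\Gamma(K)=\mathbb E\operatorname{Cap}_N(K)$. The infimum defining $\operatorname{Cap}_N(K)$ can be restricted to a fixed countable set of competitors, dense in $W^{1,1}$. It is therefore $\mathcal T$-measurable and integrable.

Dini's theorem on the unit sphere of $\mathbb R^d/\ker N$ shows that, almost surely, $N_k\ge(1-\varepsilon)N$ for large $k$. Consequently,
$$\mathbb E\operatorname{Cap}_{N_k}(K)\uparrow\Gamma(K).\tag{7}$$

## 4. Upper bound

**Theorem 4.1.** *For every compact set $K$, almost surely $\limsup_n\Phi(nK)/n^{d-1}\le\Gamma(K)$.*

The proof has three steps:

1. Cut a maximal flow into segments whose starting points are well spread.
2. Show that few of these segments are large.
3. Show that, seen from a typical vertex, they converge to a circulation.

Call a routing *sparse* if

* **(R3)** $\mu\{\gamma:\ \gamma^-\in\Delta_z\}\le\kappa\,r(z)^{d-1}$ for every $z$.

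**Lemma 4.2.** *For every finite set $S$, there is a sparse routing whose divergence is nonnegative, is supported in $S$, and has sum $\Phi(S)$.*

*Proof.* Take the measure of Lemma 3.1. On each path, let $x_0$ be the first vertex. Let $x_{k+1}$ be the vertex that follows the last visit to $\{y:|y-x_k|\le3r(x_k)\}$. These marks cut the path into edge-disjoint segments. Let $\mu(\gamma)$ be the mass of the paths having $\gamma$ as one of their segments. Then (R1), (R2) and the claims on the divergence hold.

If $k<l$, then $|x_l-x_k|>3r(x_k)$. If both marks were in $\Delta_z$, we would have $|x_l-x_k|\le2r(z)\le\frac{20}9r(x_k)$. So a path has at most one mark in $\Delta_z$.

The paths meeting $\Delta_z$ have mass at most $\Phi(\Delta_z)$, because they cross $\partial E$ for every finite $E\supset\Delta_z$. Now (1) gives (R3). ∎

Call a segment *$D$-small* if $r(\gamma^-)\le D$ and $\operatorname{diam}\gamma\le D$.

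**Lemma 4.3.** *Almost surely, for every box $Q$ and every sequence $(\mu_n)$ of sparse routings, $\sum_{\gamma^-\in nQ}r(\gamma^-)\mu_n(\gamma)=O(n^d)$ and*
$$\lim_{D\to\infty}\limsup_n\ n^{-d}\sum_{\substack{\gamma^-\in nQ\\ \gamma\text{ not }D\text{-small}}}r(\gamma^-)\mu_n(\gamma)=0 .$$

*Proof.* Let $Q'$ be an open box containing $\overline Q$, and let $R\ge0$. At least $(r(x)/2)^d$ vertices lie within distance $r(x)/2$ of $x$. By (1) and (2), for large $n$, every $x\in nQ$ with $r(x)>R$ satisfies
$$r(x)\le C\sum_{z\in nQ',\ r(z)>R/2}r(z)^{1-d}\,\mathbf 1_{x\in\Delta_z}.$$
With (R3) and the ergodic theorem, this gives
$$\limsup_n\ n^{-d}\sum_{\gamma^-\in nQ,\ r(\gamma^-)>R}r(\gamma^-)\mu_n(\gamma)\le C\operatorname{vol}(Q')\,\mathbb P(r(0)>R/2).\tag{8}$$
The case $R=0$ is the first claim.

Next fix an integer $L\le D/2$, and let $\Phi_{L,D}=\min\{c(E):\Lambda_L\subset E\subset\Lambda_{D/2}\}$. Consider the segments with $r(\gamma^-)\le R$ and $\operatorname{diam}\gamma>D$. Those starting in $z+\Lambda_L$ have mass at most $\kappa R^{d-1}\#\Lambda_L$ by (R3), and at most $\Phi_{L,D}(z)$ by (R1). Each starting point lies in $\#\Lambda_L$ such cubes. So these segments contribute, in the limit, at most
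$$R\operatorname{vol}(Q')\ \mathbb E\min\big(\kappa R^{d-1},\ \Phi_{L,D}/\#\Lambda_L\big).$$
As $D\to\infty$, $\Phi_{L,D}$ decreases to $\Phi(\Lambda_L)$. By (H), $\Phi(\Lambda_L)/\#\Lambda_L\to0$. Let $D$, then $L$, then $R$ tend to infinity, using dominated convergence and (8). ∎

**Lemma 4.4.** *Fix a box $Q$, an event $B\in\mathcal T$ and $p\in\mathbb R^d$. Almost surely, every sequence of sparse routings with $\sum_z|\operatorname{Div}\mu_n(z)|=o(n^d)$ satisfies*
$$\limsup_n\ n^{-d}\sum_{\gamma^-\in nQ}\mu_n(\gamma)\,\mathbf 1_B(\gamma^-)\,p\cdot(\gamma^+-\gamma^-)\le\operatorname{vol}(Q)\,\mathbb E[\mathbf 1_BN(p)].$$

*Proof.* Consider the quadruples $(t,r,\iota,\mu)$ in which $t$ is a field of finite capacities, $r$ is a $\frac1{10}$-Lipschitz field with values in $1+\frac1{10}\mathbb N$, $\iota$ is a $\{0,1\}$-valued field, and $\mu$ satisfies (R1)–(R3). These conditions are closed in the product topology, so the quadruples form a Polish space.

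Let $\mathbb P_n$ be the law of $(t,r,\mathbf 1_B,\mu_n)$ seen from a uniform vertex of $nQ$. By the ergodic theorem, almost surely, the marginal of the first three fields converges weakly to their law under $\mathbb P$. Since $\mu_n(\gamma)\le\kappa r(\gamma^-)^{d-1}$, the sequence $(\mathbb P_n)$ is tight.

Take a weak limit $\mathbb P^*$ along a subsequence realizing the upper limit. It is translation invariant. Under it, $t$ has law $\mathbb P$, and $r$ and $\iota=\mathbf 1_B$ are the prescribed functions of $t$.

Let $\mu^{[D]}$ be the restriction of $\mu$ to $D$-small segments. The three functions
$$\sum_{\gamma^-=0}r(0)\mu^{[D]}(\gamma),\qquad|\operatorname{Div}\mu^{[D]}(0)|,\qquad\iota(0)\sum_{\gamma^-=0}\mu^{[D]}(\gamma)\,p\cdot\gamma^+$$
are bounded and continuous. We pass to the limit in each, and then let $D\to\infty$ using Lemma 4.3 and (3).

The first function gives $\mathbb E^*\lambda<\infty$. For the second, let $Q'$ be an open box containing $\overline Q$. For large $n$,
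$$\sum_{z\in nQ}|\operatorname{Div}\mu_n^{[D]}(z)|\le\sum_z|\operatorname{Div}\mu_n(z)|+2\mu_n\{\gamma\text{ not }D\text{-small}:\ \gamma^-\in nQ'\}.$$
Hence $\operatorname{Div}\mu=0$, $\mathbb P^*$-almost surely. The third function shows that the upper limit in the statement equals $\operatorname{vol}(Q)\,\mathbb E^*[\mathbf 1_B\,b\cdot p]$.

Finally, $\mathbb E^*[\mu\mid t]$ is a circulation, and (6) applies to it. ∎

*Proof of Theorem 4.1.* Fix $\varepsilon>0$. Choose, for each $\omega$, the best of a long finite list of competitors for $K$. This gives competitors $u_m$ and a finite $\mathcal T$-measurable partition $(B_m)$ such that
$$\sum_m\mathbb E\Big[\mathbf 1_{B_m}\int N(\nabla u_m)\Big]\le\Gamma(K)+\varepsilon .$$
Let $Q$ be an open box containing the supports of the $u_m$, and let $\mu_n$ be given by Lemma 4.2 for $nK$. Apply (4) to $U(z)=\sum_m\mathbf 1_{B_m}(z)u_m(z/n)$, which is at least $1$ on $nK$.

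Both ends of a segment of positive mass lie in the same cluster. Taylor's formula therefore gives
$$\Phi(nK)\le-\frac1n\sum_m\sum_{\gamma^-\in nQ}\mu_n(\gamma)\mathbf 1_{B_m}(\gamma^-)\,\nabla u_m(\gamma^-/n)\cdot(\gamma^+-\gamma^-)+\frac C{n^2}\sum_{\gamma^-\in nQ}r(\gamma^-)^2\mu_n(\gamma).$$
The last term is $o(n^{d-1})$, by (1) and Lemma 4.3.

Divide $Q$ into boxes $Q_j$ of diameter at most $\delta$, and freeze $\nabla u_m$ at a point $x_j$ of each. Since $\sum|\operatorname{Div}\mu_n|=\Phi(nK)=O(n^{d-1})$, Lemma 4.4 yields
$$\limsup_n\frac{\Phi(nK)}{n^{d-1}}\le\sum_{m,j}\operatorname{vol}(Q_j)\,\mathbb E\big[\mathbf 1_{B_m}N(\nabla u_m(x_j))\big]+C\delta .$$
Let $\delta\to0$, then $\varepsilon\to0$. ∎

## 5. Lower bound

**Theorem 5.1.** *Let $K$ be a compact subset of a bounded open set $O$. Almost surely, $\liminf_n\Phi(nO)/n^{d-1}\ge\Gamma(K)$.*

We test a cutset against a combination of $\mu^1,\dots,\mu^k$ with slowly varying coefficients. There are two difficulties. First, the cutset may lie far beyond the scale $n$, where ergodic averages say nothing; Lemma 3.5 will carry the test flow to infinity. Second, a segment may wander to a region where the coefficients are quite different, and overload an edge there; Lemma 5.4 deals with this.

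By (7), it suffices to fix $k$ and obtain the lower bound $\Gamma_k=\mathbb E\operatorname{Cap}_{N_k}(K)$. Fix $\zeta\in C_c^\infty(O)$ with $0\le\zeta\le1$ and $\zeta=1$ near $K$.

**Lemma 5.2.** *There are functions $\alpha_l(x,\omega)$, $l\le k$, with $\sum_l|\alpha_l|\le1$, which are $\mathcal T$-measurable in $\omega$ and smooth in $x$ with deterministic bounds on all derivatives, such that $V=\sum_l\alpha_l\sigma^l$ satisfies*
$$\operatorname{div}V\ge0\ \text{ on }\mathbb R^d\ \text{ a.s.},\qquad\mathbb E\int\zeta\operatorname{div}V\,dx\ge\Gamma_k .$$

*Proof.* We may assume $\Gamma_k>0$. Let $\mathcal U$ be the space of finite sums $\sum_mu_m(x)\mathbf 1_{B_m}(\omega)$, with $u_m\in C_c^\infty$ and $B_m\in\mathcal T$. Work in the $L^1$ space of $\mathbb R^k$-valued functions on $\mathbb R^d\times(\Omega,\mathcal T)$, with norm $\mathbb E\int\max_l|v_l|\,dx$. The convex set
$$\{(-\sigma^l\cdot\nabla u)_{l\le k}:\ u\in\mathcal U,\ u\ge\mathbf 1_K\}$$
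does not meet the open ball of radius $\Gamma_k$ about the origin. By the Hahn–Banach theorem, there are $\alpha_l^0$ with $\sum_l|\alpha^0_l|\le1$ such that $V^0=\sum_l\alpha^0_l\sigma^l$ satisfies
$$-\mathbb E\int V^0\cdot\nabla u\,dx\ge\Gamma_k\qquad\text{for all }u\in\mathcal U\text{ with }u\ge\mathbf 1_K .$$
We may add to $u$ any positive multiple of a nonnegative $v\in\mathcal U$. Hence $-\mathbb E\int V^0\cdot\nabla v\ge0$ for every such $v$.

Let $\alpha_l=\rho*\alpha^0_l$, where $\rho\ge0$ is an even mollifier with support so small that $\rho*\zeta\ge\mathbf 1_K$. The choice $v=\rho(x-\cdot)\mathbf 1_B$ gives $\mathbb E[\mathbf 1_B\operatorname{div}V(x)]\ge0$ for all $B\in\mathcal T$. The first property follows by continuity in $x$. The choice $u=\rho*\zeta$ gives the second. ∎

**Lemma 5.3.** *For $\varepsilon\in(0,1)$, there are a profile $\psi$ and a nonnegative $\chi\in C_c^\infty(\mathbb R^d)$ such that*
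$$\chi=1-\varepsilon\ \text{ on }O,\qquad\chi(x)+|\psi(x_1)|\le1,\qquad\sum_i|\partial_i\chi(x)|\le\psi'(x_1).$$

*Proof.* Suppose $O\subset[-a,a]^d$. Let $\phi\in C_c^\infty(\mathbb R)$ be even, nonincreasing on $\mathbb R_+$, and equal to $1$ on $[-a,a]$. Let $\psi_0$ be a profile with $\psi_0'>0$ on the support of $\phi$. Take
$$\psi(s)=(1-\varepsilon)\operatorname{sgn}(s)(1-\phi(s))+\varepsilon\psi_0(s),\qquad\chi(x)=(1-\varepsilon)\phi(x_1)\prod_{i\ge2}\phi(x_i/R).$$
Then $\psi'=(1-\varepsilon)|\phi'|+\varepsilon\psi_0'$. The first term dominates $|\partial_1\chi|$. For $R$ large, the second dominates $\sum_{i\ge2}|\partial_i\chi|$. ∎

Given a box $Q$ and $\eta\in(0,1)$, call a segment *long* if it meets $nQ$ and has diameter greater than $\eta n$. Let $\mu=\mu^1+\dots+\mu^k$. Up to a negligible mass, the long segments can be enclosed in a set of negligible cost.

**Lemma 5.4.** *Almost surely, there are finite sets $F_n$ such that*
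$$c(F_n)+\mu\{\gamma\text{ long}:\ \gamma\not\subset F_n\}=o(n^{d-1}).$$

*Proof.* Let $m_D(z)$ be the $\mu$-mass of the segments of diameter greater than $D$ that meet $\Delta_z$. The segments meeting $\Delta_z$ have finite total mass, by (R1) and the finiteness of the capacities. So $m_D(z)\downarrow0$ as $D\to\infty$.

Put $g_D=\min(1,r^{1-d}m_D)$, so that $\mathbb Eg_D\to0$. Let $Q'$ be the box of points within distance $1$ of $Q$. Since $g_{\eta n}\le g_D$ for large $n$, the ergodic theorem gives $\sum_{nQ'}g_{\eta n}=o(n^d)$.

Let $L=\lfloor\eta n/2\rfloor$. By averaging over residues, there is an integer $a$ such that the grid
$$X=\{z\in nQ':\ z_i\equiv a\ (\mathrm{mod}\ L)\text{ for some }i\}$$
satisfies $\delta_n:=\sum_Xg_{\eta n}=o(n^{d-1})$.

A long segment contains a vertex $x\in X$ within distance $L$ of $nQ$. A hyperplane of the grid through $x$ contains at least $(r(x)/2)^{d-1}$ vertices within distance $r(x)/2$ of $x$. By (1) and (2), for large $n$,
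$$\sum_{z\in X:\ x\in\Delta_z}r(z)^{1-d}\ge4^{1-d}=:2c_0.\tag{9}$$

Let $X^*=\{z\in X:\ g_{\eta n}(z)=1\}$, so that $\#X^*\le\delta_n$. For $z\in X^*$, use (1) to choose a finite set $E_z\supset\Delta_z$ with $c(E_z)\le2\kappa r(z)^{d-1}$. Put $f=\sum_{z\in X^*}r(z)^{1-d}\mathbf 1_{E_z}$. Then
$$\int_0^\infty c(\{f>s\})\,ds=\sum_{\{x,y\}\in\mathcal E}t_{\{x,y\}}|f(x)-f(y)|\le2\kappa\delta_n .$$
So there is $s\in(0,c_0)$ for which $F_n=\{f>s\}$ has cost at most $2\kappa\delta_n/c_0$.

The segments that meet $F_n$ without being contained in it cross $\partial F_n$. They have mass at most $k\,c(F_n)$.

If a long segment avoids $F_n$, then $f(x)<c_0$ at its vertex $x$. The terms of (9) with $z\notin X^*$ then sum to at least $c_0$. These segments therefore have mass at most
$$c_0^{-1}\sum_{z\in X\setminus X^*}r(z)^{1-d}m_{\eta n}(z)\le\delta_n/c_0 .\qquad∎$$

*Proof of Theorem 5.1.* Choose finite sets $E_n\supset nO$ with $c(E_n)\le\Phi(nO)+1=O(n^{d-1})$.

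**Step 1: choice of a direction.** Partition $\Omega$ according to the first triple $(l,i,\pm)$, with $l\le k$, that maximizes $\pm\sigma^l\cdot e_i$. The classes $B$ belong to $\mathcal T$. Let $c_B(E)$ be the part of $c(E)$ due to edges whose ends satisfy $\mathbf 1_B(z)=1$. Then $c=\sum_Bc_B$. By Lemma 5.2, it suffices to prove, for each class,
$$\liminf_n\ n^{1-d}c_B(E_n)\ge\mathbb E\Big[\mathbf 1_B\int\zeta\operatorname{div}V\,dx\Big].\tag{10}$$

Fix $B$ and multiply each $\mu^l(\gamma)$ by $\mathbf 1_B(\gamma^-)$. This multiplies $\sigma^l$ and $V$ by $\mathbf 1_B$. Renumber the circulations and the axes and, if needed, reverse $\mu^1$ and change the sign of $\alpha_1$. We may then assume $|\sigma^l\cdot e_i|\le\sigma^1\cdot e_1$ for all $l\le k$ and all $i$. In particular,
$$|V\cdot e_i|\le\sigma^1\cdot e_1.\tag{11}$$

**Step 2: the test flow.** Take $\chi,\psi$ from Lemma 5.3, and let $\beta_l=\chi\alpha_l$. Let $Q$ be a cube centered at the origin, containing every point within distance $2$ of the support of $\chi$.

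Apply Lemma 3.5 to $\mu^1$, obtaining $G^+$ and $H^+_n$. Apply it also to the reversal of $\mu^1$ in the direction $-e_1$, obtaining $G^-$ and $H_n^-$. Thus
$$\overline{G^\pm}\ge\sigma^1\cdot e_1,\qquad0\le H_n^\pm(y)\le\psi(y_1/n)_\pm .$$
Define $\xi_n=\sum_la_l\mu^l$, where
$$a_l(\gamma)=\beta_l(\gamma^+/n,\theta_{\gamma^+}\omega)+\mathbf 1_{l=1}\big(H^+_n(\gamma^+)-H^-_n(\gamma^-)\big).$$

Recall that $\operatorname{Div}\mu^l=0$, and that $z\mapsto\beta_l(x,\theta_z\omega)$ is constant on clusters. So the first term of $a_l$ contributes to $\operatorname{Div}\xi_n(z)$ the amount
$$\sum_{\gamma^-=z}\mu^l(\gamma)\big(\beta_l(\gamma^+/n,\theta_z\omega)-\beta_l(z/n,\theta_z\omega)\big)=\frac1n\nabla\beta_l(z/n,\theta_z\omega)\cdot b^l(z)+O\Big(\frac{r(z)\lambda^l(z)}{n^2}\Big).$$
Here $b^l,\lambda^l$ are the variables attached to $\mu^l$. By (1) and (3), this amount vanishes outside $nQ$ for large $n$.

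Therefore $\operatorname{Div}\xi_n\ge0$ outside $nQ$, and inside $nQ$,
$$n\operatorname{Div}\xi_n(z)\ge\sum_l\nabla\beta_l(z/n,\theta_z\omega)\cdot b^l(z)+\psi'(z_1/n)G^\pm(z)-\frac Cnr(z)\sum_l\lambda^l(z).\tag{12}$$
The sign is $+$ if $z_1\ge0$, and $-$ otherwise. By (1), the last term sums to $o(n^d)$ over $nQ$.

**Step 3: the flux out of the cut.** Fix $\eta\in(0,1)$, take $F_n$ from Lemma 5.4, and put $E'_n=E_n\cup F_n$. Then $c(E'_n)=O(n^{d-1})$.

Sum (12) over $E'_n\cap nQ$. By Lemma 3.4, applied on the two halves of $Q$, we may replace $b^l$ by $\sigma^l$ and $G^\pm$ by $\overline{G^\pm}$, with an error $o(n^d)$. By (11) and Lemmas 5.2 and 5.3, the new summand is at least
$$\chi\operatorname{div}V+\nabla\chi\cdot V+\psi'(x_1)\,\sigma^1\cdot e_1\ \ge\ \chi\operatorname{div}V\ \ge\ (1-\varepsilon)\,\zeta\operatorname{div}V,$$
evaluated at $(z/n,\theta_z\omega)$. Since $\zeta$ is supported in $O$ and $E_n'\supset nO$, the first part of Lemma 3.4 gives
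$$\liminf_n\ n^{1-d}\sum_{z\in E'_n}\operatorname{Div}\xi_n(z)\ge(1-\varepsilon)\,\mathbb E\Big[\mathbf 1_B\int\zeta\operatorname{div}V\,dx\Big].\tag{13}$$

**Step 4: the capacity constraint.** By (4), the sum in (13) is at most the total of $\sum_l|a_l(\gamma)|\mu^l(\gamma)$ over the segments with exactly one end in $E'_n$. None of these segments is contained in $F_n$, and $|a_l|\le2$. So the long ones contribute $o(n^{d-1})$, by Lemma 5.4.

Charge each remaining segment to an edge $e\in\partial E'_n$ that it contains. If the segment has positive mass, this edge is counted in $c_B$. There are two cases.

* *The edge $e$ has an end $y\in nQ$.* The segments charged to it have diameter at most $\eta n$. Hence
$$|a_l(\gamma)|\le|\beta_l(y/n,\theta_y\omega)|+\mathbf 1_{l=1}|\psi(y_1/n)|+C\eta,$$
with $C$ independent of $\eta$. Since $\sum_l|\beta_l|+|\psi|\le1$, (R1) bounds the total charge by $(1+Ck\eta)t_e$.

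* *The edge $e$ has no end in $nQ$.* A segment charged to it either avoids $nQ$ or has diameter at most $\eta n$. In both cases $\chi(\gamma^+/n)=0$. Thus $|a_1|\le1$ and $a_l=0$ for $l\ge2$, so the total charge is at most $t_e$.

We conclude that
$$\sum_{z\in E'_n}\operatorname{Div}\xi_n(z)\le(1+Ck\eta)\big(c_B(E_n)+c(F_n)\big)+o(n^{d-1}).$$
Combine this with (13), and let $\eta\to0$, then $\varepsilon\to0$. This proves (10). ∎

## 6. Final proofs

### 6.1. Proof of the theorems

*Proof of Theorems 2.1 and 2.3.* Cases (a) and (b) exclude each other. Suppose that (a) fails. Then (H) holds by Lemma 3.3, and Sections 3–5 apply to the finite capacities $\tilde t$.

Almost surely, Theorems 4.1 and 5.1 hold whenever the sets involved are finite unions of boxes with rational corners. Let $O$ and $A$ be as in Theorem 2.3. Approximate $O$ from inside and $\overline O$ from outside by such unions. By Section 3.4 and the monotonicity of $\Phi$,
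$$\Phi(nA)/n^{d-1}\to\Gamma(\overline O).$$
The interior of a convex body has Lipschitz boundary. For convex $A$, Lemma 3.6 and Fubini's theorem identify the limit as $\mathbb E\,\mathcal I_N(A)=\mathcal I_\nu(A)$. This is (b).

Suppose now that $t$ has at most one infinite cluster. For neighbors $x,y$ we have $\Phi(\{y\})\ge\min(t_{\{x,y\}},\Phi(\{x\}))$. So on each cluster, $x\mapsto\Phi(\{x\})$ is either everywhere positive or identically zero. It is zero on finite clusters.

It follows that the edges with $\tilde t_e>0$, if there are any, form a single cluster. Let $\Omega_\infty$ be the event that the origin belongs to it. Off $\Omega_\infty$ we have $N=0$. The common value $N_0$ of $N\circ\theta_z$ on that cluster is translation invariant, hence deterministic. Thus $N=\mathbf 1_{\Omega_\infty}N_0$, and
$$\mathbb E\operatorname{Cap}_N=\mathbb P(\Omega_\infty)\operatorname{Cap}_{N_0}=\operatorname{Cap}_\nu .\qquad∎$$

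*Proof of Theorem 2.2.* If $\mathbb E\,\Phi(\{0\})<\infty$, then $\tilde t$ is integrable. Averaging over the disjoint cutsets $\partial\Lambda_m$, $n\le m<2n$, gives
$$\frac{\Phi(\Lambda_n)}{n^{d-1}}\le\frac1{n^d}\sum_{z\in\Lambda_{2n}}\sum_i\tilde t_i(z).$$
The right side is almost surely bounded and is uniformly integrable. This gives (b) and convergence in $L^1$. Conversely, $\Phi(nA)\ge\Phi(\{z\})$ as soon as $nA$ contains a vertex $z$, so the condition is necessary.

If $t$ is integrable, Sections 3–5 apply to $t$ itself, and $\nu(p)$ is the supremum of $\mathbb E\,b\cdot p$ over circulations. Superposing the unit flows along the segments of a circulation, with weights $\mu(\gamma)$, gives a stationary capacitive flow $j$ with zero divergence. By mass transport, $\mathbb E\,j(0,e_i)=\mathbb E\,b\cdot e_i$; the sums converge absolutely by (R1). Conversely, such a flow gives a circulation made of single edges, $\mu((x,y))=j(x,y)_+$, with the same mean. Hence $\nu(p)=\sup_j\sum_ip_i\,\mathbb E\,j(0,e_i)$.

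The infimum in the statement is the distance from $p$ to the space of gradients $(w(e_i)-w(0))_i$, in the $L^1$ space with norm $\mathbb E\sum_it_i|v_i|$. By the Hahn–Banach theorem, it equals the maximum of $\sum_ip_i\mathbb E\,j_i$ over the families with $|j_i|\le t_i$ that annihilate all gradients. This last condition says that the stationary flow $j(z,z+e_i)=j_i(z)$ has zero divergence. ∎

### 6.2. Proof of the corollary and of the examples

*Proof of Corollary 2.5.* Let $t_e$ be the indicator that $e$ is open. Clearly $\operatorname{dis}(S)\le\Phi(S)$. By the edge version of Menger's theorem, $S$ is joined to the complement of any large cube by $\Phi(S)$ edge-disjoint open paths. A diagonal extraction gives $\operatorname{dis}(S)=\Phi(S)$, and Theorem 2.2 applies. ∎

*Proof of Proposition 2.4.* (i) Choose powers of two $S_1<L_1<S_2<L_2<\cdots$ such that, with $M_k=kS_k^{d-1}$,
$$S_k^{1-d}\varphi(M_k)\le2^{-k},\qquad L_k\ge M_k,\qquad S_{k+1}\ge2^k(2kL_k+1).$$
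Let $\tau_1,\dots,\tau_d$ be independent uniform $2$-adic integers. Translation by $\mathbb Z^d$ acts ergodically on $\tau$. Call the edge $\{z,z+e_d\}$ *$k$-heavy* if
$$z_i+\tau_i\equiv0\pmod{S_k}\ \text{ for all }i<d,\qquad z_d+\tau_d\not\equiv0\pmod{L_k}.$$
Let $t_e$ be the largest $M_k$ such that $e$ is $k$-heavy, and let $t_e=1$ if there is none. An edge is $k$-heavy with probability at most $S_k^{1-d}$. So $t_e<\infty$ almost surely, and $\mathbb E\varphi(t_e)\le\varphi(1)+1$.

For $n=S_k$, the cube $\Lambda_n$ meets a vertical run of $L_k$ vertices joined by $k$-heavy edges. A finite set $E\supset\Lambda_n$ either cuts one of these edges or contains the whole run. In the second case it has at least $L_k$ horizontal boundary edges. In both cases $c(E)\ge M_k=kn^{d-1}$, so the upper limit is infinite.

Now take $n=kL_k$. With probability at least $1-2^{-k}$, no vertical line meeting $\Lambda_n$ carries an $l$-heavy edge with $l>k$. Raise the top of $\Lambda_n$ and lower its bottom, each by at most $L_k$, until the vertical boundary edges $\{z,z+e_d\}$ satisfy $z_d+\tau_d\equiv0\pmod{L_k}$. These edges are not $l$-heavy for any $l\le k$. So all boundary edges of the new box have capacity $1$, and its cost is $(d2^d+o(1))n^{d-1}$. The Borel–Cantelli lemma and the bound $\Phi(\Lambda_n)\ge2d(2n+1)^{d-1}$ give the lower limit.

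(ii) Let $Z_1,\dots,Z_d$ be independent stationary renewal subsets of $\mathbb Z$, whose gaps have finite mean and infinite variance. Give $\{z,z+e_i\}$ capacity $1$ if $z_i\in Z_i$, and capacity $\infty$ otherwise. The infinite edges divide $\mathbb Z^d$ into rectangular cells.

The sides of the cell of the origin have infinite mean, so $\mathbb E\,\Phi(\{0\})=\infty$. On the other hand, $\Lambda_n$ lies in a box of sides $2n+o(n)$ which is a union of cells. So (a) fails, and (b) holds.

(iii) Let $\tau$ be a fair bit. In the planes where $z_3+\tau$ is even, give capacity $1$ to the edges parallel to $e_1$. In the other planes, give capacity $1$ to the edges parallel to $e_2$. All remaining capacities are $0$. Then $\Phi(S)$ is twice the number of open lines meeting $S$, and $\nu(p)=(|p_1|+|p_2|)/2$.

For $A=([0,1]\cup[3,4])\times[0,1]^2$, counting lines gives $\Phi(nA)/n^2\to3$. A horizontal slice of $A$ consists of two unit squares. A smooth bounded open set containing them has $\ell^1$-perimeter at least $4+4$ if they lie in different components, and at least $10$ otherwise. By the coarea formula in each slice, $\operatorname{Cap}_\nu(A)\ge4$. ∎

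## 7. Perspectives

Our proof is qualitative, and does not give the exponential bounds that [8] and [6] obtain from independence. It would be interesting to know which mixing conditions restore them. Another question is whether the dichotomy has an analogue for the flow through a bounded domain studied in [5]. There the sinks are at finite distance, so the flow through a ball is no longer bounded by the flow from that ball to infinity, and the proof of Lemma 4.2 does not apply.
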